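\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\E}{{\mathbf{E} \,}}
\newcommand{\Prob}{{\mathbf{Pr} \,}}

\title[Longest subsequences avoiding a single pattern]{On the failure of Albert's conjecture for a single forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a random permutation of length $n$, the longest subsequence avoiding a pattern $\pi$ has length asymptotic to $2\sqrt{c_\pi n}$. Albert conjectured that $c_\pi$ is the Stanley-Wilf limit $s_\pi$. We show that this fails, by a constant factor, for an infinite family of patterns with three layers. In fact $c_\pi$ is not determined by the numbers of $\pi$-avoiding permutations of each length. One ingredient, proved using determinantal ideals, is that in a random rook placement on a Ferrers board the largest subset with no $k$-crossing is stochastically dominated by the largest subset with no $k$-nesting.
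\end{abstract}

\maketitle

\section{Introduction}

This paper compares two measures of how easily a pattern can be avoided. One counts the permutations that avoid it. The other asks how much of a random permutation can be kept while avoiding it. We begin with the definitions.

A sequence of distinct numbers {\em contains\/} a permutation $\pi$ if one of its subsequences is ordered in the same way as $\pi$, and otherwise it {\em avoids\/} $\pi$. Let $a_n(\pi)$ be the number of permutations of length $n$ avoiding $\pi$. By results of Arratia \cite{Arratia} and of Marcus and Tardos \cite{MT}, the {\em Stanley-Wilf limit\/}
\[
s_\pi = \lim_{n \to \infty} a_n(\pi)^{1/n} = \sup_n a_n(\pi)^{1/n}
\]
exists and is finite. Two patterns are {\em Wilf-equivalent\/} if they give the same sequence $(a_n)$. We write $I_m = 12 \cdots m$ and $J_m = m \cdots 21$, and $\alpha \oplus \beta$ for a copy of $\alpha$ followed by a copy of $\beta$ on larger values. A sum of decreasing permutations is {\em layered}.

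Let $L_\pi(\Pi_n)$ be the length of the longest $\pi$-avoiding subsequence of a uniformly random permutation of length $n$. The case $\pi = 21$ is Ulam's problem. There the mean is asymptotic to $2\sqrt{n}$ \cite{LS, VK} and the limiting distribution is known \cite{BDJ}. Albert \cite{Albert} proved that for every pattern of length at least two there is a constant $c_\pi$ with
\[
\E L_\pi(\Pi_n) \sim 2 \sqrt{c_\pi n},
\]
and that $L_\pi(\Pi_n)$ is concentrated about its mean. He made a conjecture about all pattern classes whose principal case is the following.

\begin{conjecture*}[Albert]
For every such pattern $\pi$, $c_\pi = s_\pi$.
\end{conjecture*}

For $I_{k+1}$ and $J_{k+1}$ both constants are $k^2$ \cite{Albert, Regev}. Albert also showed that several operations on classes preserve the equality, although his simulations cast doubt on it for a class with three forbidden patterns. We know of no non-monotone pattern for which it has been decided. The nearest result is that of Brignall, Ekhad, Smith and Vatter \cite{BESV}, who found that $231$ and $321$ cease to be equinumerous when one entry may be deleted. That concerns the extreme tail of $L_\pi(\Pi_n)$ and says nothing about $c_\pi$.

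Our examples come from the following theorem \cite{BWX}.

\begin{theorem*}[Backelin, West and Xin]
For every $m$ and $\tau$, the patterns $I_m \oplus \tau$ and $J_m \oplus \tau$ are Wilf-equivalent.
\end{theorem*}

Applying this once at each end shows that
\[
\pi = J_{k+1} \oplus J_{b+1} \oplus J_{k+1}
\quad \mbox{and} \quad
\pi' = I_{k+1} \oplus J_{b+1} \oplus I_{k+1}
\]
are Wilf-equivalent. From now on $\pi$ and $\pi'$ denote these patterns, and $\sigma = 1 \oplus J_{b+1} \oplus 1$.

\begin{theorem}
\label{THM:Main}
Let $\gamma = 10^{-5}$. For every $\varepsilon > 0$ there is an integer $K$ such that, if $b$ is sufficiently large and $Kb \leq k \leq b^4$, then
\[
2k + b \leq \sqrt{c_\pi} \leq 2k + (1+\varepsilon) b,
\]
whereas $\sqrt{s_\pi} = \sqrt{s_{\pi'}}$ and $\sqrt{c_{\pi'}}$ are at least $2k + (1+\gamma) b$.
\end{theorem}

Taking $\varepsilon = \gamma/2$ and $k = Kb$ gives an absolute constant $\kappa < 1$ and infinitely many patterns with $c_\pi \leq \kappa s_\pi$ and $c_\pi \leq \kappa c_{\pi'}$. So the conjecture is false for single patterns, even asymptotically, and no formula in terms of the numbers $a_n(\pi)$ can replace it.

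The proof runs as follows. Two staircases divide a $\pi$-avoiding set of points into three parts, one for each layer. The middle part can gain extra points if a staircase has many small steps, and we show in Section \ref{SEC:Middle} that it gains almost nothing otherwise. Small steps cost the outer parts nothing when permutations are being counted. They do have a cost when points must be selected from a random set, and this is proved in Sections \ref{SEC:Crossings} and \ref{SEC:Smooth}. Section \ref{SEC:Compare} combines these facts and gives the constructions for the lower bounds.

\section{Crossings and nestings in random placements}
\label{SEC:Crossings}

A finite set of points in the plane with distinct coordinates has a pattern, read from left to right. A {\em chain\/} is a set whose pattern is monotone. We use compass directions for relative positions. By \cite{Albert}, the largest $\tau$-avoiding subset of a Poisson process $\omega$ of unit intensity in $[0,t]^2$ has size $(2\sqrt{c_\tau} + o(1))t$, in probability and in mean. ``With high probability'' refers to the limit $t \to \infty$, and $C$ denotes an absolute constant whose value may change.

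A {\em Ferrers board\/} is a finite set of cells of the positive quadrant that is closed under moving left or down. A {\em placement\/} is a set of its cells with exactly one in each row and each column. A {\em $j$-nesting\/} is an increasing chain of $j$ cells. A {\em $j$-crossing\/} is a decreasing chain of $j$ cells whose bounding rectangle lies in the board. On every board, equally many placements avoid $j$-crossings and $j$-nestings \cite{BWX} (see also \cite{CDDSY}). We show that this symmetry becomes an inequality when deletions are allowed.

For a placement $\mu$, let $N_k(\mu)$ be the size of its largest subset with no $(k+1)$-crossing, and $G_k(\mu)$ that of its largest subset with no $(k+1)$-nesting.

\begin{theorem}
\label{THM:Domination}
If $\mu$ is a uniformly random placement on a Ferrers board, then $\Prob (N_k(\mu) \geq j) \leq \Prob (G_k(\mu) \geq j)$ for all $j$ and $k$.
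\end{theorem}

The proof estimates the dimension of part of a symbolic power of a determinantal ideal in two ways. The use of products of minors in this setting goes back to \cite{DEP}, and the comparison of symbolic powers with initial ideals is as in \cite{Sullivant}.

\begin{proof}
Let the board have $m$ rows. Attach a variable to each cell and identify placements with monomials. Let $U$ be the span of all products of a minor of order $k+1$ lying in the board and a placement on the remaining rows and columns. Order monomials lexicographically, reading each row from left to right. If the rows are read upwards (the {\em first order\/}), the leading term of a minor is its increasing diagonal. If they are read downwards (the {\em second order\/}), it is the decreasing diagonal. In either order, the dimension of a space of polynomials is the number of its leading monomials.

The minors of order $k+1$ of a full generic matrix form a Gr\"obner basis in the first order \cite{Sturmfels}. So each leading monomial of $U$ in that order contains a $(k+1)$-nesting. Hence $\dim U$ is at most the number of placements containing a $(k+1)$-nesting, which is also the number containing a $(k+1)$-crossing. Every placement of the latter kind is a leading monomial of $U$ in the second order. Therefore $U$ has no other leading monomials in the second order.

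For a set $A$ of cells in distinct rows and columns, let $U_A$ be the corresponding space for the board with those rows and columns removed, and let $\partial_A$ denote differentiation by the variables of $A$. For $1 \leq r \leq m$, let $V_r$ be the space of linear combinations $f$ of placements such that $\partial_A f \in U_A$ whenever $|A| < r$.

Suppose that $\mu$ is the leading monomial of $f \in V_r$ in the second order. If $A \subseteq \mu$ and $|A| < r$, then $\mu \setminus A$ is the leading monomial of $\partial_A f$, and so contains a $(k+1)$-crossing. Thus
\[
\dim V_r \leq \left| \{ \mu : N_k(\mu) \leq m - r \} \right|.
\]

Now suppose that $G_k(\mu) \leq m - r$. By the Greene-Kleitman theorem \cite{GK}, $\mu$ has a partition into increasing chains $C_i$ with $\sum_i \min(|C_i|, k) = G_k(\mu)$. So $\sum_i \max(|C_i| - k, 0) \geq r$. The minor on the rows and columns of $C_i$ lies in the board. Let $f$ be the product of these minors. Its leading monomial in the first order is $\mu$. If $|A| < r$, then $\partial_A f$ is zero or is, up to sign, a product of minors one of which has order greater than $k$. By Laplace expansion it lies in $U_A$. Thus $f \in V_r$, and
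\[
\dim V_r \geq \left| \{ \mu : G_k(\mu) \leq m - r \} \right|.
\]
The two inequalities give the result.
\end{proof}

A {\em staircase\/} $\Gamma$ is a path from $(0,Y)$ to $(X,0)$ made of finitely many rightward and downward segments. Its length is $T = X + Y$. A point of the positive quadrant is {\em below\/} $\Gamma$ if it is strictly southwest of a point of $\Gamma$. A crossing is now a decreasing chain for which the northeast corner of the bounding rectangle is below $\Gamma$. Let $N_k(\Gamma)$ be the size of the largest set of Poisson points below $\Gamma$ with no $(k+1)$-crossing.

\begin{lemma}
\label{LEM:Moments}
Let $0 < \theta \leq 1$.
\begin{enumerate}
\item[(a)] Given $P$ rectangles, of dimensions $X_i \times Y_i$, let $\Sigma$ be the largest total size of disjoint increasing chains of Poisson points, one in each rectangle. Then
\[
\E e^{\theta \Sigma} \leq (2/\theta)^P \exp \Big( (\theta + \theta^3) \sum_i (X_i + Y_i) \Big).
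\]
\item[(b)] For a staircase $\Gamma$ of length $T$,
\[
\E e^{\theta N_k(\Gamma)} \leq e^{(\theta + \theta^3) kT}
\quad \mbox{and} \quad \E N_k(\Gamma) \leq kT.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the size of the longest increasing chain in a rectangle of area $t^2$. Sepp\"al\"ainen \cite{Sepp} proved that for $x \geq 2$,
\[
- t^{-1} \log \Prob (L \geq xt) \to 2x \cosh^{-1}(x/2) - 2\sqrt{x^2 - 4}.
\]
The Legendre transform of this function is $4 \sinh(\theta/2)$. Since $\E e^{\theta L}$ is supermultiplicative in $t$, it is at most $e^{4t \sinh(\theta/2)} \leq e^{2t(\theta + \theta^3)}$ for every $t$. The van den Berg-Kesten inequality for Poisson processes \cite{vdB} bounds the probability of disjoint chains of sizes $m_1, \ldots, m_P$ by $\prod_i \Prob(L_i \geq m_i)$, where $L_i$ refers to the $i$th rectangle. Hence
\[
\E e^{\theta \Sigma} \leq \prod_i \sum_{m \geq 0} e^{\theta m} \Prob(L_i \geq m) \leq \prod_i \frac{\E e^{\theta L_i}}{1 - e^{-\theta}},
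\]
and (a) follows from $2 \sqrt{X_i Y_i} \leq X_i + Y_i$.

Conditioned on their sets of abscissae and ordinates, the Poisson points below $\Gamma$ form a uniform placement on a Ferrers board. So by Theorem \ref{THM:Domination}, $N_k(\Gamma)$ is stochastically dominated by the size $G$ of the largest union of $k$ decreasing chains in an $X \times Y$ rectangle. Apply the reflection of (a) to $k$ copies of an $rX \times rY$ rectangle. By superadditivity, $(\E e^{\theta G})^r \leq (2/\theta)^k e^{(\theta + \theta^3) krT}$. Letting $r \to \infty$ gives the first part of (b). Jensen's inequality and $\theta \to 0$ give the second.
\end{proof}

\section{The cost of a smooth staircase}
\label{SEC:Smooth}

We now show that $\E N_k(\Gamma)$ falls short of $kT$ by a constant factor when $\Gamma$ has many small steps. Here and in the next section we need a standard path crossing inequality (compare \cite{CP}). For a finite set $A$, let $d_A(p)$ be the size of the longest decreasing chain of $A$ strictly northwest of $p$.

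\begin{lemma}
\label{LEM:Swap}
Let $A$ and $B$ be finite sets which agree in an open rectangle $Q$. Suppose that $A$ lies to the right of the left side of $Q$, and $B$ lies below its top side. If $p, p' \in Q$ and $p$ is weakly southwest of $p'$, then
\[
d_A(p) - d_B(p) \leq d_A(p') - d_B(p').
\]
\end{lemma}

\begin{proof}
Assume $p \neq p'$. Draw a strictly decreasing curve through an optimal chain of $A$, entering $Q$ at the top and ending at $p$. Draw another through an optimal chain of $B$, entering $Q$ at the left and ending at $p'$. The first curve is weakly above the second where it enters $Q$, and below it at $p$. So the curves meet between these places. Exchanging their final parts shows that $d_A(p) + d_B(p') \leq d_A(p') + d_B(p)$.
\end{proof}

Parametrize a staircase by arc length. Call a parameter in $[0,T]$ an {\em opener\/} if it lies on a horizontal segment, and a {\em closer\/} otherwise. A point below the staircase determines the opener $x$ directly above it and the closer $y$ directly to its right, and $x < y$. We call $(x,y)$ an {\em arc}. The Poisson points become a Poisson process of arcs, and a $j$-crossing is a set of arcs with
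\[
x_1 < \cdots < x_j < y_1 < \cdots < y_j.
\]

Fix an integer $D \geq 27$ and put $w = Dk$. Suppose that $T$ is a multiple of $w$, and cut the staircase into consecutive {\em windows\/} of length $w$. A window is {\em $r$-mixed\/} if its openers and its closers both have measure at least $r$. The staircase is {\em $r$-smooth\/} if at least a proportion $1/D$ of its windows are $r$-mixed. An arc is {\em long\/} if $y - x > 2w$, and {\em short\/} otherwise. In the next two lemmas, $\Gamma$ is a fixed $12k$-smooth staircase with integer corners and $T \geq 3Dw$.

\begin{lemma}
\label{LEM:Long}
Let $S_0$ be a largest set of long Poisson arcs with no $(k+1)$-crossing, and let $\varepsilon_0 = 1/(36D^2)$. For large $k$, $\E |S_0| \leq (1 - \varepsilon_0) kT$.
\end{lemma}

\begin{proof}
A {\em turn\/} is a pair of consecutive windows $W, W'$ such that the openers of $W$ and the closers of $W'$ both have measure at least $12k$. There is a turn between any two $12k$-mixed windows. So we can choose at least $T/(3Dw)$ turns, no two sharing a window.

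At a chosen turn, let $\alpha$ be the size of the largest crossing among the arcs of $S_0$ opening in $W$. Let $\beta$ be the same for the arcs closing in $W'$. Because the arcs are long, the second crossing followed by the first is again a crossing. So $\alpha + \beta \leq k$, and one of $\E \alpha$ and $\E \beta$ is at most $k/2$.

Suppose that $\E \alpha \leq k/2$. Rearrange $W$ so that all its closers precede all its openers, keeping the order within each type. This preserves the process of long arcs and creates no crossing among them. Then insert a new interval of closers, of length $k/12$, at the end of $W$. Fix a set of openers of $W$ of measure $12k$. The arcs from these to the new closers form a Poisson process in a rectangle of area $k^2$, independent of $S_0$. Suppose that it has $n$ points and largest crossing $\Lambda$. It can be partitioned into $\Lambda$ sets with no $2$-crossing, and we keep the $k - \alpha$ largest of these (or all of them, if there are fewer). As $k \to \infty$, $n/k^2 \to 1$ and $\Lambda/k \to 2$ in probability. So for large $k$ the expected number of arcs kept is at least
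\[
\E (k - \alpha) \cdot \E \frac{n}{\max(\Lambda, k)} \geq \frac{k}{2} \cdot \frac{k}{3}.
\]
An arc that crosses a new arc has an endpoint inside it. That endpoint is a new closer or an opener of $W$. So a crossing containing a new arc has size at most $(k - \alpha) + \alpha = k$.

If instead $\E \beta \leq k/2$, use the mirror image of this construction in $W'$. Do this at all the chosen turns. New arcs from different turns span disjoint intervals, so the resulting set has no $(k+1)$-crossing. The new staircase is deterministic, and Lemma \ref{LEM:Moments}(b) applies to it. Each turn adds $k^2/12$ to the bound in that lemma and at least $k^2/6$ to the expected size of our set. Therefore
\[
\E |S_0| \leq kT - \frac{T}{3Dw} \cdot \frac{k^2}{12} = (1 - \varepsilon_0) kT. \qedhere
\]
\end{proof}

A set of size close to $kT$ must therefore use many short arcs. These lie in a fixed region of small area. We show that raising the intensity there by $\eta$ would gain order $\eta kT$ arcs, at an entropy cost of order $\eta^2 kT$. But Lemma \ref{LEM:Moments}(b) requires a cost of order $\eta^{3/2} kT$.

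\begin{lemma}
\label{LEM:Deficit}
There is $\delta_0 = \delta_0(D) > 0$ such that $\E N_k(\Gamma) \leq (1 - \delta_0) kT$ whenever $k$ is sufficiently large in terms of $D$.
\end{lemma}

\begin{proof}
We use the coordinates $(x,y)$ of arcs, in which crossings are increasing chains. The region $R$ of short arcs has area at most $2wT$. For $1 \leq \lambda \leq 2$, give the process intensity $\lambda$ on $R$ and $1$ elsewhere. Let $S$ be a largest subset with no $(k+1)$-crossing, and let $f(\lambda) = \E |S|$. We may assume that $f(1) \geq (1 - \varepsilon_0/2) kT$. Then by Lemma \ref{LEM:Long}, for every $\lambda$ the expected number of short arcs in $S$ is at least $\varepsilon_0 kT/2$.

\smallskip
{\em Places where an arc can be added.} Let $0 < \zeta < 1$. Write $\ell_z(x,y)$ for the size of the longest increasing chain of $S$ in $(-\infty, x) \times (z, y)$. Let $p = (x,y)$ be a short arc of $S$, and let $z_0$ be the start of the window containing $x$. Call $p$ {\em left-good\/} if $\ell_{z_0}(x + \zeta, y) = \ell_{z_0}(x,y)$. By Lemma \ref{LEM:Swap}, reflected vertically, we then have
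\begin{equation}
\label{EQ:Good}
\ell_z(x + \zeta, y) = \ell_z(x,y) \quad \mbox{for all } z \in (z_0, y).
\end{equation}
Define {\em right-good\/} in the same way after reversing $[0,T]$.

Suppose that $p$ is good in both senses, and that $q$ is an arc in the box $B_p = (x, x + \zeta) \times (y - \zeta, y)$. We claim that $S \cup \{q\}$ has no $(k+1)$-crossing. Such a crossing would contain $q$. Let $z$ separate its openers from its closers. By (\ref{EQ:Good}), the arcs before $q$ can be replaced by an equally long chain of $S$ in $(-\infty, x) \times (z,y)$. Symmetrically, the arcs after $q$ can be replaced by a chain in $(x,z) \times (y, \infty)$. Together with $p$ these form a $(k+1)$-crossing of $S$, which is impossible.

\smallskip
{\em Most short arcs are good.} Fix a window starting at $z_0$, let $Q = [z_0, z_0 + 3w]^2$, and put $m = \lceil 10 \zeta^{1/3} w \rceil$. Consider decreasing chains in $Q$ made up of $m$ consecutive pairs, the abscissae in each pair differing by less than $\zeta$. Their expected number is at most
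\[
2^{2m} \, \frac{(3w\zeta)^m}{m!} \, \frac{(3w)^{2m}}{(2m)!} \leq \left( \frac{27 e^3 \zeta w^3}{m^3} \right)^m \leq 0.55^m.
\]
So, with probability tending to $1$ as $k \to \infty$, $Q$ contains no such chain and no increasing chain of size $10w$. Assume that this is the case.

Give each arc $(x,y)$ of $S$ with $y > z_0$ the {\em level\/} $1 + \ell_{z_0}(x,y)$. The arcs of any one level form a decreasing chain. An increasing chain of arcs that open before $z_0$ and close after it is a crossing. So a short arc opening in our window has level at most $k + 10w \leq 11w$. If such an arc $p = (x,y)$ is not left-good, then $(-\infty, x + \zeta) \times (z_0, y)$ contains an arc of the same level as $p$. That arc is not southwest of $p$. Hence the successor of $p$ in its level lies in $Q$ and has abscissa less than $x + \zeta$. This can happen for fewer than $2m$ arcs of each level, since otherwise alternate ones would give $m$ disjoint pairs. So at most $22wm$ short arcs opening in the window fail to be left-good.

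The exceptional event contributes $o(w^2)$ arcs in expectation, by the Cauchy-Schwarz inequality. The same estimates hold for right-goodness. We also discard short arcs having a coordinate within $\zeta$ of an integer, and those within $\zeta$ of another arc in both coordinates. In all we discard at most $(C \zeta^{1/3} + o(1)) wT$ arcs in expectation. For the remaining short arcs $p$ of $S$, the boxes $B_p$ are disjoint subsets of $R$. Choose $\zeta = \zeta(D)$ so that for large $k$ the expected number of these arcs is at least $\varepsilon_0 kT/4$.

\smallskip
{\em Changing the intensity.} By the perturbation formula for Poisson processes \cite[Chapter 19]{LP}, $f'(\lambda)$ is the expected area of the set of $q \in R$ whose addition increases the optimum. So $f'(\lambda) \geq \varepsilon_1 kT$, where $\varepsilon_1 = \zeta^2 \varepsilon_0 / 4$. The relative entropy of the process with $\lambda = 1 + \eta$ with respect to the one with $\lambda = 1$ is at most $\eta^2 wT$. The entropy inequality and Lemma \ref{LEM:Moments}(b) give
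\[
\theta \left( f(1) + \eta \varepsilon_1 kT \right) \leq \theta f(1 + \eta) \leq \eta^2 wT + (\theta + \theta^3) kT.
\]
With $\theta = \eta^{2/3}$ this becomes
\[
f(1) \leq \left( 1 - \varepsilon_1 \eta + (D+1) \eta^{4/3} \right) kT.
\]
A sufficiently small $\eta = \eta(D)$ completes the proof.
\end{proof}

In our application the staircase depends on the points, so we need bounds that hold for all staircases at once.

\begin{proposition}
\label{PROP:Outer}
For each $D \geq 27$ there is $\delta > 0$ such that, for all large $k$, the following holds with high probability. For every staircase $\Gamma$ from $(0,t)$ to $(t,0)$,
\[
N_k(\Gamma) \leq (2k + Ck^{1/5}) t,
\]
and if $\Gamma$ is $13k$-smooth then $N_k(\Gamma) \leq (2 - \delta) kt$. Here $t$ runs through the multiples of $w \lceil k^{1/5} \rceil$.
\end{proposition}

\begin{proof}
Let $h = \lceil k^{1/5} \rceil$ and divide the square into cells of side $h$. Let $\hat\Gamma$ be the staircase bounding the cells that lie weakly below $\Gamma$. There are at most $4^{t/h}$ possibilities for $\hat\Gamma$. A point below $\Gamma$ but not below $\hat\Gamma$ lies in the first cell beyond $\hat\Gamma$ on its diagonal. These cells have total area at most $2ht$. By a Poisson tail bound and a union bound, with high probability $N_k(\Gamma) \leq N_k(\hat\Gamma) + 6ht$ for all $\Gamma$.

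Lemma \ref{LEM:Moments}(b) with $\theta = k^{-2/5}$ gives
\[
\Prob \left( N_k(\hat\Gamma) \geq (2k + 4k^{1/5}) t \right) \leq \exp ( -2k^{-1/5} t ).
\]
This is $o(4^{-t/h})$, which proves the first claim.

Points of $\Gamma$ and $\hat\Gamma$ with the same parameter differ by at most $h$ in each coordinate. So if $\Gamma$ is $13k$-smooth then $\hat\Gamma$ is $12k$-smooth, and Lemma \ref{LEM:Deficit} applies. Now $N = N_k(\hat\Gamma)$ is the size of a largest subset with a hereditary property. Such variables satisfy
\[
\Prob (N \geq \E N + u) \leq \exp \left( - u^2 / (2 \E N + u) \right)
\]
by \cite{BLM}, the Poisson case being a limit of the binomial one. With $u = \delta_0 kt$ the right side is at most $e^{-\delta_0^2 kt/5}$. For large $k$ this is again $o(4^{-t/h})$, and the second claim follows with $\delta = \delta_0/2$.
\end{proof}

\section{The middle layer}
\label{SEC:Middle}

The middle part of a $\pi$-avoiding set avoids $\sigma = 1 \oplus J_{b+1} \oplus 1$. A layered pattern of length $m$ has Stanley-Wilf limit at most $4m^2$ \cite{CJS}. So the expected number of $\sigma$-avoiding sets of $n$ Poisson points in a product set of area $A$ is at most
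\begin{equation}
\label{EQ:First}
\frac{(2b+6)^{2n} A^n}{n!^2} \leq \left( \frac{e^2 (2b+6)^2 A}{n^2} \right)^n.
\end{equation}

Let $t$ be a multiple of $k$. For $j \geq 0$, the grid of mesh $2^j k$ divides $[0,t]^2$ into {\em $j$-columns}, {\em $j$-rows\/} and {\em $j$-cells}. We assume throughout that no point of our sets lies on a grid line.

\begin{lemma}
\label{LEM:Crude}
Let $0 < \beta \leq 1$ and let $b$ be large in terms of $\beta$. With high probability, every $\sigma$-avoiding subset of $\omega$ lying in a union of $0$-columns of total width at most $\beta t$ has at most $13 \sqrt{\beta} \, bt$ points. The same is true for rows.
\end{lemma}

\begin{proof}
Apply (\ref{EQ:First}) with $n = \lceil 6(2b+6) \sqrt{\beta} \, t \rceil$ to each of the at most $2^{t/k}$ unions.
\end{proof}

To obtain a sharp constant we cut the set into a small number of increasing chains. The next lemma is deterministic. The width and height of a chain are those of its bounding rectangle.

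\begin{lemma}
\label{LEM:Pieces}
Let $F_1$ be a subset of the plane closed under moving southwest, and $F_2$ one closed under moving northeast. Let $M_0$ be a finite subset of $[0,t]^2 \setminus (F_1 \cup F_2)$. Suppose that $M_0$ has no decreasing chain of size $b+1$ in any of the following:
\begin{enumerate}
\item[(i)] an open rectangle whose southwest corner is not in $F_1$ and whose northeast corner is not in $F_2$;
\item[(ii)] a $0$-column or a $0$-row.
\end{enumerate}
Then $M_0$ can be partitioned into at most $44 b^2 t/k$ increasing chains whose widths have sum at most $bt$, and whose heights have sum at most $bt$.
\end{lemma}

\begin{proof}
Let $j_*$ be the largest $j$ with $2^j k \leq t$. For $j \leq j_*$ the number $n_j$ of $j$-columns is at most $2t/(2^j k)$. Call a cell {\em interior\/} if it is a rectangle of the kind in (i). For $1 \leq j \leq j_*$, let $M_j$ consist of the points of $M_0$ in interior $j$-cells. Then $M_0 \supseteq M_1 \supseteq \cdots$. The interior cells of any one column or row together form a rectangle as in (i). So for every $j \geq 0$, the set $M_j$ has no decreasing chain of size $b+1$ in a $j$-column or a $j$-row.

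For $p \in M_j$, let $u_j(p)$ be the size of the longest decreasing chain of $M_j$ that ends at $p$ and stays in the $j$-column of $p$. Define $v_j(p)$ similarly for its $j$-row. Both take values in $\{1, \ldots, b\}$. The points of a $j$-column with a given value of $u_j$ form an increasing chain, which we call a {\em column chain}. {\em Row chains\/} are defined in the same way using $v_j$. A {\em $j$-piece\/} is a non-empty intersection of a column chain and a row chain. Let $P_j$ be the number of $j$-pieces.

Apply Lemma \ref{LEM:Swap} to a $j$-cell, with $A$ and $B$ the points of $M_j$ in its column and its row. It shows that $u_j - v_j$ is monotone along every increasing chain in the cell. So a piece consists of consecutive points of its column chain, and also of consecutive points of its row chain. Each column has at most $b$ column chains, so the widths of the $0$-pieces have sum at most $bt$. The same holds for their heights. It remains to bound $P_0$.

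A $(j+1)$-column is the union of at most two $j$-columns. Let $Q$ be the part of one of these that lies in interior $(j+1)$-cells. Apply Lemma \ref{LEM:Swap} to $Q$, with $A$ the points of $M_j$ in the narrow column and $B$ the points of $M_{j+1}$ in the wide one. It shows that $u_j$ is monotone along the part in $Q$ of any column chain of $M_{j+1}$. So along such a chain, the column chain of $M_j$ containing the current point changes at most $2b$ times. Rows behave in the same way. Cutting the $(j+1)$-pieces at all these changes takes at most $4b^2 n_{j+1}$ cuts, and each resulting part lies in a single $j$-piece.

The points of $M_j \setminus M_{j+1}$ lie in $(j+1)$-cells that are not interior but contain a point outside $F_1 \cup F_2$. For one of the sets $F_i$, such a cell has exactly one of its southwest and northeast corners in $F_i$. Each diagonal of cells contains at most two such cells. So these points occupy at most $16 n_{j+1}$ of the $j$-cells, each of which holds at most $b^2$ pieces. Therefore
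\[
P_j \leq P_{j+1} + 20 b^2 n_{j+1}.
\]
Since $P_{j_*} \leq 4b^2$ and $n_1 + \cdots + n_{j_*} \leq 2t/k$, we obtain $P_0 \leq 44 b^2 t/k$.
\end{proof}

\begin{lemma}
\label{LEM:Sharp}
For $0 < \varepsilon < 1$ there is $\rho > 0$ such that, for every $b$, the following holds with high probability. Suppose that a $\sigma$-avoiding subset of $\omega$ is partitioned into at most $\rho bt$ increasing chains, whose widths and heights each have sum at most $bt$. Then it has at most $(2 + \varepsilon) bt$ points.
\end{lemma}

\begin{proof}
Suppose that there are $P \leq \rho bt$ chains, where $\rho < 1$. Their first points avoid $\sigma$, so by (\ref{EQ:First}) the expected number of choices for these points is at most $(Cbt/P)^{2P}$. Round the widths and heights up to positive integers. There are at most $\binom{2bt}{P}^2 \leq (Cbt/P)^{2P}$ choices for the results. These data determine $P$ rectangles, whose widths and heights together sum to at most $2(1 + \rho) bt$.

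If the set is too large, its other points form disjoint chains in these rectangles, of total size at least $(2 + \varepsilon - \rho) bt$. By the Mecke formula \cite[Chapter 4]{LP} and Lemma \ref{LEM:Moments}(a), the probability of this is at most
\[
\left( \frac{Cbt}{P} \right)^{4P} \left( \frac{2}{\theta} \right)^{P}
\exp \Big( 2 (\theta + \theta^3)(1 + \rho) bt - \theta (2 + \varepsilon - \rho) bt \Big).
\]
Take $\theta^2 = \varepsilon/8$. For small $\rho$ the last factor is at most $e^{-\theta \varepsilon bt/2}$, and the product of the first two is at most $e^{\theta \varepsilon bt/4}$. Summing over $P$ proves the lemma.
\end{proof}

\section{Comparison of the constants}
\label{SEC:Compare}

Theorem \ref{THM:Main} follows from the three propositions of this section and the Wilf-equivalence of $\pi$ and $\pi'$.

\begin{proposition}
For every $\varepsilon > 0$ there is an integer $K$ such that $\sqrt{c_\pi} \leq 2k + (1 + \varepsilon) b$ whenever $b$ is sufficiently large and $Kb \leq k \leq b^4$.
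\end{proposition}

\begin{proof}
Assume $\varepsilon < 1$. Choose $D$ so that $26 \sqrt{60/D} \leq \varepsilon/2$. Take $\delta$ from Proposition \ref{PROP:Outer} and $\rho$ from Lemma \ref{LEM:Sharp}, and let $K \geq \max(14/\delta, 44/\rho)$. We may assume that $\omega$ satisfies the conclusions of those two results, of the proposition rotated by a half turn, and of Lemma \ref{LEM:Crude} with $\beta = 1$ and $\beta = 60/D$.

Let $S \subseteq \omega$ avoid $\pi$. Let $F_1$ be the set of points of the plane having a copy of $J_{b+1} \oplus J_{k+1}$ in $S$ strictly to their northeast. Let $F_2$ be the set of points $z$ such that some open rectangle, with northeast corner $z$ and southwest corner outside $F_1$, contains a copy of $J_{b+1}$ in $S$. Within the square, $F_1$ is the region below a staircase $\Gamma_1$, and $F_2$ is the region above a staircase $\Gamma_2$.

A $(k+1)$-crossing of $S$ below $\Gamma_1$ would complete a copy of $\pi$. So $|S \cap F_1| \leq N_k(\Gamma_1)$. Similarly, suppose that a copy of $J_{k+1}$ in $S$ had its southwest corner $z$ in $F_2$. Then the southwest corner of the rectangle associated with $z$ would be in $F_1$, a contradiction. So the rotated form of Proposition \ref{PROP:Outer} bounds $|S \cap F_2|$. The remaining set $M = S \setminus (F_1 \cup F_2)$ satisfies condition (i) of Lemma \ref{LEM:Pieces} by definition. In particular it avoids $\sigma$, so $|M| \leq 13bt$.

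Note that $k^{1/5} = o(b)$. If either staircase is $13k$-smooth, then
\[
|S| \leq (2 - \delta) kt + (2k + Ck^{1/5}) t + 13bt \leq 4kt.
\]

Suppose that neither is. Call a window {\em flat\/} if its height is less than $13k$, and {\em steep\/} if its width is less than $13k$. No window is both. Call a $0$-column {\em regular\/} if, for each of the two staircases, it lies within the horizontal range of a flat window. Define regular $0$-rows using the vertical ranges of steep windows. A column that is not regular contains the end of a window, or lies within the range of a steep or $13k$-mixed window. So the total width of such columns is at most
\[
2 \left( \frac{2t}{w} (k + 13k) + \frac{2t}{D} \right) = \frac{60t}{D},
\]
and the same bound holds for rows. Let $M_0$ consist of the points of $M$ whose column and row are both regular. By Lemma \ref{LEM:Crude}, $|M \setminus M_0| \leq \varepsilon bt/2$.

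We check condition (ii) of Lemma \ref{LEM:Pieces}. Consider a regular column, and let its flat window on $\Gamma_1$ run from $(x_0, y_0)$ to $(x_1, y_1)$. Let $(x,y)$ be a point of $M_0$ in this column. We cannot have $y < y_1$, since the point is not in $F_1$. We cannot have $y_1 \leq y \leq y_0$, since its row is regular. So the point is strictly northeast of $(x_0, y_0)$, which is not in $F_1$. In the same way it is strictly southwest of the last point of the flat window on $\Gamma_2$, which is not in $F_2$. Hence (ii) follows from (i) for columns. The argument for rows is symmetric.

Lemmas \ref{LEM:Pieces} and \ref{LEM:Sharp} now give $|M_0| \leq (2 + \varepsilon) bt$. Therefore
\[
|S| \leq 2 (2k + Ck^{1/5}) t + (2 + 3\varepsilon/2) bt \leq 2 \left( 2k + (1 + \varepsilon) b \right) t. \qedhere
\]
\end{proof}

For the lower bounds it is convenient to express $s_\tau$ geometrically as well. Give the $n$-point subsets of a region Lebesgue measure divided by $n!$. The total measure of the $\tau$-avoiding subsets of $[0,t]^2$ is then
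\[
Z_\tau(t) = \sum_{n \geq 0} \frac{a_n(\tau) \, t^{2n}}{n!^2} = \exp \left( (2 \sqrt{s_\tau} + o(1)) t \right).
\]
This measure is multiplicative over disjoint regions. So a construction that fills disjoint squares separately bounds $s_\tau$ just as it bounds $c_\tau$. Our first construction is a staircase of a familiar kind (see \cite{APV}).

\begin{proposition}
For all $k$ and $b$,
\[
\sqrt{c_\pi} \geq 2k + b, \quad
\sqrt{c_{\pi'}} \geq 2k + \sqrt{c_\sigma}, \quad
\sqrt{s_{\pi'}} \geq 2k + \sqrt{s_\sigma}.
\]
\end{proposition}

\begin{proof}
Divide the square into large cells. Take the three central antidiagonals of cells, and number them $0$, $1$, $2$ from southwest to northeast. In each cell of antidiagonals $0$ and $2$ place a set avoiding $I_{k+1}$. In each cell of antidiagonal $1$ place a set avoiding $\sigma$.

Suppose that the union contains $\pi'$. The initial $I_{k+1}$ does not lie in one cell of antidiagonal $0$, so its last point is on antidiagonal $1$ or beyond. Likewise the first point of the final $I_{k+1}$ is on antidiagonal $1$ or before. These two points therefore lie in the same cell of antidiagonal $1$, and that cell contains $\sigma$. This is a contradiction. Letting the number of cells and then their size tend to infinity gives the last two inequalities.

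For the first, use sets avoiding $J_{k+1}$, $J_{b+1}$ and $J_{k+1}$. Apply the same argument to the northeast corner of the first layer of a copy of $\pi$ and the southwest corner of its last layer.
\end{proof}

The second construction shows what the middle layer gains from a smooth boundary: a band of points along that boundary can be added almost for free.

\begin{proposition}
For large $b$, both $\sqrt{c_\sigma}$ and $\sqrt{s_\sigma}$ are at least $(1 + \gamma) b$.
\end{proposition}

\begin{proof}
Fix $g \geq 100$ so large that $\log Z_{21}(g)$ and the mean size of the longest increasing chain in a square of side $g$ are both at least $(2 - \gamma) g$. Put $a = 10^{-4} b$ and $H = 2g(b-1) - 2a$. The {\em altitude\/} of $(x,y)$ is $x + y - t$.

For each integer $n$ consider the {\em tube\/} $|x - y - 2gn| < g$. Along its central line place {\em small squares\/} of side $g$, corner to corner, with a uniformly random offset chosen independently for each tube. Keep those that lie in $[0,t]^2$ between altitudes $0$ and $H$. There are at least $(b - 2 - a/g) t/g - O_b(1)$ of them. Also place $t/a - O(1)$ {\em large squares\/} of side $a$, corner to corner in a decreasing sequence, between altitudes $-2a$ and $0$.

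Put an increasing chain in each small square. For a large square $Q$, let $V_Q$ be the vertical strip of width $3a$ that covers $Q$ and extends $2a$ to its left. Let $H_Q$ be the horizontal strip that covers $Q$ and extends $2a$ below it. Call $Q$ {\em blocked\/} if one of these strips contains a decreasing chain of more than $b/4$ points from small squares. In each unblocked large square put any set whose decreasing chains have size at most $3a$. Leave the blocked ones empty.

We claim that the union avoids $\sigma$. Consider a decreasing chain with a point of the set to its southwest and another to its northeast. The altitudes of these two points differ by at most $H + 2a = 2g(b-1)$. So $x - y$ varies by at most this amount along the chain, which therefore meets at most $b$ tubes. If it uses only small squares, then it has at most one point in each tube, and so has size at most $b$. Otherwise it contains a point $p$ of a large square $Q$. The southwest point is then within $2a$ of $p$ in each coordinate, so the chain lies in $V_Q \cup H_Q$. It has at most $b/2$ points from small squares. It meets at most five large squares, which supply at most $15a \leq b/2$ points. This proves the claim.

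Now choose the chains in the small squares independently, in one of two ways. For $c_\sigma$, take a longest increasing chain of $\omega$ in each square, by a translation invariant rule. For $s_\sigma$, sample from the normalized measure on increasing subsets of the square. In both cases the mean size is at most $2g$ (in the second, the mean square size is $g^2$). Because of the random offsets, the abscissae of the points in one tube have intensity at most $2$, and so do their ordinates. Each strip meets at most $2b$ tubes between altitudes $0$ and $H$, and a decreasing chain visits distinct tubes in their natural order. So, with $q = \lceil b/4 \rceil$,
\[
\Prob (Q \mbox{ is blocked}) \leq 2 \binom{2b}{q} \frac{(6a)^q}{q!} \leq 2 \left( \frac{192 e^2 a}{b} \right)^q,
\]
which tends to $0$ as $b \to \infty$. Also, the Poisson points in a large square have no decreasing chain of size greater than $3a$ with probability tending to $1$.

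For $c_\sigma$, take all the Poisson points of each unblocked large square in which that event occurs. The expected size of the whole set, divided by $t$, is at least
\[
(2 - \gamma)(b - 2 - a/g) + (1 - o(1)) a \geq 2b + a/2
\]
when $b$ and then $t$ are large. For $s_\sigma$, the admissible subsets of an unblocked large square have measure at least $e^{a^2}/2$. So, given the offsets,
\[
Z_\sigma(t) \geq Z_{21}(g)^{n_s} \, \E (e^{a^2}/2)^{n_u},
\]
where $n_s$ and $n_u$ are the numbers of small squares and of unblocked large squares. Take logarithms, apply Jensen's inequality, and average over the offsets. This gives the same lower bound for $t^{-1} \log Z_\sigma(t)$. Hence both square roots are at least $b + a/4 \geq (1 + \gamma) b$.
\end{proof}

\section{Conclusions}

We have shown that $c_\tau$ can be smaller than $s_\tau$ by a fixed factor for arbitrarily long patterns $\tau$, and that it can distinguish Wilf-equivalent patterns. The patterns produced by the proof are very long and the factor is very close to $1$. We have not tried to optimize either, and we do not determine any new constant $c_\tau$ exactly.

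The same methods show that the conjecture is asymptotically correct for $\tau = J_{k+1} \oplus 1$, where $s_\tau = (k+1)^2$. A $\tau$-avoiding set consists of its right-to-left maxima, which form a decreasing chain, and a set with no $(k+1)$-crossing below the staircase that they define. So Proposition \ref{PROP:Outer} gives
\[
k \leq \sqrt{c_\tau} \leq k + Ck^{1/5}.
\]
We expect that $\sqrt{c_\tau} = k + o(1)$, which would make these patterns counterexamples as well, but our estimates do not prove this. The first member of the family is a symmetry of $312$, the pattern singled out in \cite{Albert}. Whether $c_{312} = 4$ remains open. We also do not know whether $c_\tau > s_\tau$ can occur for a single pattern.

\end{document}
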